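# Observations on Cooperation: A Simpler Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller and Mohlin (2018) analyze a Prisoner's Dilemma with random matching, rare committed agents, and sampling of the partner's past actions. Their central theorem says that in defensive games cooperation is a perfect equilibrium outcome, and that essentially one behavior supports it. This paper derives the theorem from a single formula for the marginal gain from defecting. Existence follows from one fixed-point argument, for every distribution of commitments, without solving for beliefs and without numerical verification. Uniqueness is proved with no assumption on how fast defections vanish. The same argument rules out full cooperation in offensive games.

**JEL Classification:** C72, C73, D83. **Keywords:** community enforcement; random matching; commitment types; Prisoner's Dilemma.

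## 1 Introduction

Alice is about to deal with Bob, a stranger, and has heard how he behaved on a few earlier occasions. Cheating him brings her an immediate gain, whose size depends on what Bob does. It also damages her record, by an amount that does not depend on what Bob does. If cheating pays most against a cheater, she should therefore cheat when Bob's record is bad enough. The question is where the cutoff lies, and whether a community using that cutoff can remain cooperative.

Heller and Mohlin (2018, henceforth HM) answer this question in their Theorem 2, the existence and uniqueness result announced in their abstract. Cooperation can be sustained, and the cutoff must lie at exactly one observed defection. This paper gives a simpler, self-contained proof of that theorem.

**Overview of the Model.** The model is HM's. Each agent sees $k$ randomly sampled past actions of her partner and responds with a stationary strategy. A share $\epsilon$ of the agents are committed to fixed strategies, and the rest maximize long-run payoffs. Perfect equilibria are limits of equilibrium steady states as $\epsilon\to0$.

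**Summary of Results.** Theorem 1 is HM's theorem, with existence for every distribution of commitments. The proof treats an agent's payoff as a polynomial and differentiates it. Near full cooperation, the marginal gain from defecting depends on the signal only through the posterior mean of the partner's defection rate. An elementary identity compares these means across signals, so they never have to be computed. Proposition 1, a by-product, shows that full cooperation fails in offensive games.

**Structure.** Sections 2 and 3 set out the model and the solution concept. Section 4 states the results and compares the two proofs. Section 5 reviews earlier work, and Section 6 concludes. The Appendix contains the complete proofs.

## 2 Stationary Model

### 2.1 Environment

A continuum of agents is randomly matched to play a Prisoner's Dilemma. Mutual cooperation pays $1$ and mutual defection pays $0$. A sole defector receives $1+g$ and a sole cooperator receives $-l$, where $g,l>0$ and $g<1+l$. An agent who defects with probability $a$, against a partner who independently defects with probability $b$, thus earns
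$$\pi(a,b)=1+ga-(1+l)b+\delta ab,\qquad \delta:=l-g.$$
The game is *defensive* if $\delta>0$ and *offensive* if $\delta<0$.

### 2.2 Stationary Strategy

An agent observes the number $m$ of defections among $k$ independently sampled actions of her partner. A *strategy* is a vector $s\in[0,1]^{k+1}$, where $s_m$ is the probability of defecting after signal $m\in\{0,\dots,k\}$. Against a partner whose long-run defection rate is $x$, strategy $s$ defects with probability
$$s(x)=\sum_{m=0}^k s_m b_m(x),\qquad b_m(x)=\binom km x^m(1-x)^{k-m}.$$

### 2.3 Steady State in a Perturbed Environment

A share $\epsilon$ of the agents are *committed*. Their strategies follow a fixed, finitely supported *distribution of commitments*, whose support contains a totally mixed strategy. This distribution is *regular* if for every $x\in[0,1]$ some strategy in its support has $s(x)\ne x$. For example, any distribution whose support is the two constant strategies $1/3$ and $2/3$ is regular. The other agents are *normal*.

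A *steady state* consists of a finitely supported distribution of normal strategies and a defection rate $x_s$ for each strategy present. Let $(S,X)$ be the strategy and rate of a randomly drawn agent, normal or committed. The rates must be consistent:
$$x_s=E[s(X)]=\sum_m p_ms_m,\qquad p_m:=E[b_m(X)].\tag{1}$$
HM's signal profile assigns to $s$ the binomial distribution with parameters $k$ and $x_s$, so the two descriptions are equivalent.

## 3 Solution Concept

### 3.1 Long-Run Payoff

Equation (1) also gives the rate of a single deviator who uses any strategy $s$. Her payoff is
$$U(s)=E\big[\pi\big(s(X),S(x_s)\big)\big].\tag{2}$$

### 3.2 Nash and Perfect Equilibrium

A steady state is a *Nash equilibrium* if every normal strategy maximizes $U$.

Consider a steady state with $\epsilon=0$ whose strategy distribution $\sigma^*$ has support $S^*$. A sequence of steady states *converges* to it if, for each $s\in S^*$, there are sets of normal strategies whose mass tends to $\sigma^*(s)$, whose members tend uniformly to $s$, and whose rates tend uniformly to $x_s$.

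The limit is a *(regular) perfect equilibrium* if such a sequence can be formed from Nash equilibria with $0<\epsilon\to0$ and a fixed (regular) distribution of commitments. It is *cooperative* if all its rates are zero. Cooperation is a *(regular) perfect equilibrium action* if a cooperative (regular) perfect equilibrium exists.

## 4 Prisoner's Dilemma and Observation of Actions

### 4.1 Stability of Cooperation in Defensive Games

**Theorem 1** (HM's Theorem 2). *Let $g<l$ and $k\ge2$.*

1. *In every cooperative perfect equilibrium: (a) each $s\in S^*$ has $s_0=0$ and $s_m=1$ for all $m\ge2$; and (b) some $s\in S^*$ has $s_1<1$, and some $s\in S^*$ has $s_1>0$.*
2. *A cooperative perfect equilibrium exists for every distribution of commitments. In particular, cooperation is a regular perfect equilibrium action.*

*Sketch of Proof.* Let $q$ be the limiting population average of $s_1$, and let $\mu_m$ be the posterior mean of the partner's rate after signal $m$. The marginal gain from defecting after $m$ is approximately
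$$g+\delta\mu_m-(1+l)kq.$$
The first-order conditions at $m=0$ and $m=1$ give $g\le(1+l)kq\le l$, which implies 1(b). The increments of $\mu_m$ are weighted sums of posterior variances. Hence defection is strictly optimal at $m\ge2$, unless $\mu_1$ is of the same order as the average defection rate. That possibility is excluded by shifting defections between signals $0$ and $1$ while holding the agent's own rate fixed.

For part 2, restrict normal agents to the strategies $(0,a,1,\dots,1)$, cap the average of $a$ just below $1/k$, and take a fixed point. The marginal formula shows that the cap does not bind. The Cauchy–Schwarz inequality shows that unrestricted best replies rarely defect, and the marginal formula then places them in the restricted family. ∎

**Discussion of Theorem 1.**

1. *Existence.* HM construct two candidate populations, calculate signal probabilities and posteriors to first order in $\epsilon$, and solve two coupled equations. They check one incentive constraint numerically and leave a monotonicity claim to a proof available on request. They then choose between the candidates by a convexity argument with a separate borderline case. The proof in Appendix A.3 needs none of these steps, and it yields exact equilibria at positive $\epsilon$.

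2. *Uniqueness.* HM treat the frequency of defection as being of order $\epsilon$. In that case $\mu_1$ is bounded away from zero, and the few lines of Appendix A.2 prove part 1 without Lemma 3. However, the definition of perfection lets normal agents defect after a clean record with a probability that vanishes more slowly than $\epsilon$. Differences between posteriors could then be as small as the approximation errors. Lemma 3 covers this case, which the original proof does not address.

### 4.2 Instability of Cooperation in Offensive Games

**Proposition 1.** *If $g>l$ and $k\ge2$, then cooperation is not a perfect equilibrium action.*

Thus, for $k\ge2$ and $g\neq l$, cooperation is a perfect equilibrium action exactly when the game is defensive. HM's Theorem 1 makes the further claim that regular perfect equilibria of offensive games involve no cooperation at all. That separate claim is neither used nor reproved here, and the same holds for their results on evolutionary stability and robustness.

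## 5 Related Literature

**Community Enforcement.** Kandori (1992) and Ellison (1994) sustain cooperation through contagion. Takahashi (2010) does so by keeping agents indifferent after every history. Clark, Fudenberg, and Wolitzky (2021) study steady states with limited records, where strategic complementarity again matters. I know of no proof of Theorem 1 other than HM's.

**Image Scoring.** Conditioning on a count of past defections goes back to Nowak and Sigmund (1998). The strategies used here are HM's. Three ideas in the proof are also theirs: separating the direct gain from the reputational loss, finding an invariant set of nearly cooperative signal distributions, and comparing strategies that have equal defection rates.

**Methods.** Taking a fixed point over distributions of strategies is standard for large games (Mas-Colell, 1984). Reducing such distributions to finitely many moments comes from polynomial games (Dresher, Karlin, and Shapley, 1950). Lemma 2 is a quantitative form of the familiar monotonicity of posteriors under monotone likelihood ratios (Milgrom, 1981).

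## 6 Conclusion

Near full cooperation, the reputational price of a defection is the same after every signal, while its benefit in a defensive game rises with the posterior mean of the partner's defection rate. This comparison both identifies the cooperative strategies and verifies them. It does so without determining the equilibrium beliefs, or whether the mixing at one defection occurs within or across agents.

## A Proofs

### A.1 Marginal Gains and Posteriors

Let $k\ge2$. A *cooperative sequence* is a sequence of steady states, with fixed commitments and $0<\epsilon\to0$, that converges to a cooperative state. Its index is suppressed, and subsequences are taken freely. Constants in $O(\cdot)$ do not depend on the index or on the strategy considered. Put
$$t=E[X],\qquad d=E|X-t|\le2t,\qquad H(x)=E[S(x)],\qquad q=\sum_{s\in S^*}\sigma^*(s)s_1.$$
Equation (1) in the limit state gives $s_0=0$ for all $s\in S^*$. Along the sequence, $t\to0$, $p_0\to1$, and $H$ converges coefficientwise to a polynomial $H_*$ with $H_*(0)=0$ and $H_*'(0)=kq$.

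Write $P_m$, $E_m$ and $\operatorname{Var}_m$ for the posterior after signal $m$, so that $E_m[Y]=E[b_m(X)Y]/p_m$. Let $\mu_m=E_m[X]$. The rate of the totally mixed commitment strategy stays in a compact subinterval of $(0,1)$. Hence $p_m>0$, $0<\mu_m<1$, and $\epsilon=O(p_1\mu_1)$.

In the variables $u_m=p_ms_m$, with $x=x_s=\sum_m u_m$, the payoff (2) is
$$U(s)=1+gx-(1+l)H(x)+\delta\sum_m u_mE_m[S(x)].\tag{3}$$
This is a polynomial in $u$ with bounded degree and coefficients, and it defines $U$ for all $s\in\mathbb R^{k+1}$. Let $G_m=\partial U/\partial u_m$. At a best reply, $s_m>0$ implies $G_m\ge0$, and $s_m<1$ implies $G_m\le0$.

**Lemma 1.** *Let $\kappa=(1+l-\delta t)H'(t)$ and $\Gamma_m=g+\delta\mu_m-\kappa$. Then $\kappa\to(1+l)kq$, and every strategy $s$ satisfies*
$$U(s)=\pi(x_s,H(x_s))+O(d),\qquad G_m(s)=\Gamma_m+O(d+|x_s-t|).$$

*Proof.* Strategies, viewed as polynomials on $[0,1]$, have uniformly bounded derivatives. So (1) gives $x_s=s(t)+O(d)$ for every $s$. In particular, $X=S(t)+O(d)$ and $E|s(X)-x_s|=O(d)$. The first formula now follows from (2). Differentiating (3) gives
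$$G_m(s)=g+\delta E_m[S(x_s)]-E\big[(1+l-\delta s(X))\,S'(x_s)\big].$$
Replacing $S(x_s)$, $s(X)$ and $S'(x_s)$ by $X$, $t$ and $S'(t)$ changes this by $O(d+|x_s-t|)$. ∎

Fix $s\in S^*$. By Markov's inequality there is a set of normal agents, of mass bounded away from zero, whose strategies tend to $s$ and whose rates satisfy $|X-t|=O(d)$. Call them the *typical followers* of $s$. Their payoffs tend to $1$ by Lemma 1.

**Lemma 2.** *For $0\le m<k$,*
$$\mu_{m+1}-\mu_m=\frac{\operatorname{Var}_m X}{\mu_m}+\frac{\operatorname{Var}_{m+1}X}{1-\mu_{m+1}}.\tag{4}$$
*Consequently $\mu_m$ is nondecreasing in $m$, and $\mu_0\le t$. If $q>0$, then $\mu_1=O(t+\mu_2-\mu_1)$.*

*Proof.* The polynomials $xb_m(x)$ and $(1-x)b_{m+1}(x)$ are proportional. Therefore
$$\frac{E_m[X^2]}{E_m[X]}=\frac{E_{m+1}[X(1-X)]}{E_{m+1}[1-X]},$$
which rearranges to (4). The $\mu_m$ average to $t$, so $\mu_0\le t$.

If $q>0$, take $s\in S^*$ with $s_1>0$. Its typical followers have $p_1S_1\le X=O(t)$, and hence $b_1(X)/p_1\ge ks_1-o(1)$. So $P_1$ assigns probability bounded away from zero to rates at most $Ct$, for some constant $C$. Either $\mu_1\le2Ct$, or $\operatorname{Var}_1X$ is at least a fixed positive multiple of $\mu_1^2$. In the second case, (4) gives $\mu_1=O(\mu_2-\mu_1)$. ∎

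### A.2 Proof of Theorem 1, Part 1, and of Proposition 1 (Necessary Conditions)

The following lemma is proved in Appendix A.4.

**Lemma 3.** *Let $g\ne l$. No cooperative sequence of Nash equilibria satisfies $0<kq<1$ and $\mu_1=O(t)$ together with one of the following: (i) $s_k=1$ for all $s\in S^*$; (ii) $\mu_k-\mu_1=O(d)$.*

Take a cooperative sequence of Nash equilibria. Applying Lemma 1 to typical followers gives, for each $s\in S^*$,
$$s_m>0\ \Rightarrow\ \Gamma_m\ge-O(d),\qquad s_m<1\ \Rightarrow\ \Gamma_m\le O(d).\tag{5}$$
Since $s_0=0$ and $\mu_0\to0$, the case $m=0$ gives $g\le(1+l)kq$. So some $s\in S^*$ has $s_1>0$, and the case $m=1$ gives $(1+l)kq\le\max(g,l)$. Thus $0<kq<1$, which proves 1(b).

*Defensive games.* Suppose that some $s\in S^*$ has $s_m<1$ with $m\ge2$. By (5), $\delta(\mu_m-\mu_1)=\Gamma_m-\Gamma_1\le O(d)$. Lemma 2 then gives $\mu_1=O(t)$. If (i) fails, we may take $m=k$, and then (ii) holds. This contradicts Lemma 3 and proves 1(a).

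*Offensive games.* Some $s\in S^*$ has $s_k>0$, since otherwise always defecting would earn $1+g$ in the limit. By (5), $|\delta|(\mu_k-\mu_0)=\Gamma_0-\Gamma_k\le O(d)$. So $\mu_1=O(t)$ and (ii) holds. This contradicts Lemma 3 and proves Proposition 1. ∎

### A.3 Proof of Theorem 1, Part 2 (Existence)

Fix any distribution of commitments. Choose $\bar q$ with $l/(1+l)<k\bar q<1$, and put $K=3k/(1-k\bar q)$. For $a\in[0,1]$, let $s^a=(0,a,1,\dots,1)$.

**Step 1: a restricted equilibrium.** Let $\mathcal P$ be the set of signal distributions with $p_1\le K\epsilon$ and $\sum_{m\ge2}p_m\le2\epsilon$. Let $\mathcal Q$ be the set of distributions $\rho$ of $a$ with mean at most $\bar q$.

Given $(p,\rho)\in\mathcal P\times\mathcal Q$, let the normal agents use $s^a$ with $a\sim\rho$, and assign every strategy the rate $\sum_m p_ms_m$. Define $U$ by (2), and put $\hat p_m=E[b_m(X)]$. For small $\epsilon$ we have $\hat p\in\mathcal P$, because
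$$\hat p_1\le kE[X]\le k(\epsilon+\bar qK\epsilon+2\epsilon)=K\epsilon,\qquad \sum_{m\ge2}\hat p_m\le\epsilon+k^2(K+2)^2\epsilon^2\le2\epsilon.$$

Both $\hat p$ and $U$ depend on $\rho$ only through its first $k+1$ moments, and $U(s^a)$ has degree at most $k+1$ in $a$. We may therefore identify $\mathcal Q$ with a compact convex set of moment vectors in $\mathbb R^{k+1}$. By Carathéodory's theorem, each such vector comes from a distribution with at most $k+2$ atoms.

By Kakutani's (1941) theorem, a correspondence from a nonempty compact convex Euclidean set to itself has a fixed point if it has a closed graph and nonempty convex values. This applies to
$$(p,\rho)\ \mapsto\ \{\hat p\}\times\operatorname*{arg\,max}_{\hat\rho\in\mathcal Q}\int U(s^a)\,d\hat\rho(a),$$
because $\hat p$ and the objective are continuous, and the objective is affine in $\hat\rho$.

A fixed point is a steady state in which all normal rates are $O(\epsilon)$. Let $\epsilon\to0$ along a sequence on which the atoms, their weights and each $\mu_m$ converge. This is a cooperative sequence. Write $\mu_m^*=\lim\mu_m$ and
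$$\Gamma_m^*=\lim\Gamma_m=g+\delta\mu_m^*-(1+l)kq.$$

**Step 2: the cap does not bind.** By Lemma 1, $G_1(s^a)\to\Gamma_1^*$ uniformly in $a$.

- If $\Gamma_1^*>0$, then $U(s^a)$ is eventually strictly increasing in $a$. So $q=\bar q$, which gives $\Gamma_1^*\le l-(1+l)k\bar q<0$.
- If $\Gamma_1^*<0$, it is eventually strictly decreasing. So $q=0$, which gives $\Gamma_1^*\ge g>0$.

Hence $\Gamma_1^*=0$. With $r=kq$, this says
$$(1+l)r=g+\delta\mu_1^*\in[g,l].\tag{6}$$
In particular $0<q<\bar q$. The cap is eventually slack, so every atom of $\rho$ maximizes $U(s^a)$ over $a\in[0,1]$.

**Step 3: best replies rarely defect.** Take unrestricted best replies along the sequence, and let $x$ be a limit point of their rates. The normal agents' payoffs tend to $1$, so Lemma 1 gives $\pi(x,H_*(x))\ge1$. That is,
$$H_*(x)\big[(1-x)(1+l)+x(1+g)\big]\le gx.\tag{7}$$
A sample contains at least two defections whenever its first entry and some other entry are defections. Since $r<1$ and $k\ge2$, it follows that
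$$H_*(x)\ge rx(1-x)^{k-1}+x\big(1-(1-x)^{k-1}\big)\ge x\big[(1-x)r+x\big].$$
By Cauchy–Schwarz, the left side of (7) is at least
$$x\Big[(1-x)\sqrt{(1+l)r}+x\sqrt{1+g}\Big]^2.$$
By (6), this exceeds $gx$ whenever $x>0$. So $x=0$.

**Step 4: the restriction does not bind.** Since $\epsilon=O(p_1\mu_1)$ and $p_1\le K\epsilon$, we have $\mu_1^*>0$. Lemma 2 then gives $\mu_0^*<\mu_1^*<\mu_m^*$ for $m\ge2$, so $\Gamma_0^*<0<\Gamma_m^*$.

By Step 3 and Lemma 1, the unrestricted best replies satisfy $G_m\to\Gamma_m^*$ for each $m$. So they eventually have $s_0=0$ and $s_m=1$ for $m\ge2$, that is, they have the form $s^a$. By Step 2, the steady states are then Nash equilibria. ∎

### A.4 Proof of Lemma 3 (Nearly Uninformative Defections)

Suppose that such a sequence exists, and put $r=kq\in(0,1)$.

**Step 1: an exchange that preserves the agent's rate.** Choose $z$ so that $Z=(1-X)^{k-1}(X-z)$ has mean zero. Then $0<z=O(t)$. The vector
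$$e=\big(-z,\ (1-z)/k,\ 0,\dots,0\big)$$
satisfies $e(X)=Z$, so adding a multiple of $e$ to a strategy leaves its rate unchanged. By (2), for every real $\tau$,
$$U(s+\tau e)=U(s)+\delta\tau D(x_s),\qquad D(x):=E[Z\,S(x)].\tag{8}$$
Define $w>0$ by
$$w^2=E[ZX]=E\big[(1-X)^{k-1}(X-z)^2\big]\ge E[Z^2].$$
The totally mixed commitment strategy gives $\epsilon=O(w^2)$. Also $w^2\le E[X^2(1-X)^{k-1}]=p_1\mu_1/k\le t\mu_1$, so $w=O(t)$.

**Step 2: high rates are negligible.** Let $V=E[(X-z)^2]$. We show that
$$V=o(w),\qquad d=O(w),\qquad E|X-t-Z|=o(w).\tag{9}$$
The inequality $|X-z-Z|\le kX|X-z|$ gives
$$E|X-z-Z|\le kV+kz\,E|X-z|.\tag{10}$$
Since $E|Z|\le w$ and $z\to0$, it follows that $d\le2E|X-z|=O(w+V)$. Moreover, for any fixed $\gamma\in(0,1)$,
$$V\le(1-\gamma)^{1-k}w^2+P(X>\gamma).$$

In case (i), $E[S_k]\to1$, and an agent with rate $x$ earns at most $(1+g)(1-x^kE[S_k])$. Choose $\gamma$ with $(1+g)(1-\gamma^k)<1$. Equilibrium payoffs tend to $1$, so eventually only committed agents have rates above $\gamma$. Thus $P(X>\gamma)\le\epsilon=O(w^2)$.

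In case (ii), $\mu_k\to0$, and (4) gives $\operatorname{Var}_kX=O(d)$. Take $\gamma=1/2$. By Chebyshev's inequality,
$$P(X>\tfrac12)\le2^kp_kP_k(X>\tfrac12)=O(p_kd)=o(d).$$

In both cases $V=o(w+V)$. This gives $V=o(w)$ and $d\le 2E|X-z|=O(w)$. Now (10) gives $E|X-z-Z|=o(w)$. Since $E[Z]=0$, also $t-z=o(w)$, and (9) follows.

**Step 3: three positive averages.** Define the random variables
$$\alpha=p_0S_0/t,\qquad\beta=kS_1,\qquad\zeta=Z/w,\qquad L=D(X)/w^2.$$
Because $E[X^2]\le t^2+V=o(t)$, we have $p_1=kt+o(t)$ and $\sum_{m\ge2}p_m=o(t)$. So (1) gives $X/t=\alpha+\beta+o(1)$, uniformly over agents.

Taylor expansion at $t$ in (1) gives $X=S(t)+O(V)$. Expanding $S(x)$ in the same way yields
$$D(x)=w^2+(x-t)E[ZS'(t)]+O\big(w(x-t)^2+wV\big).$$
Here $S'(t)=\beta+O(S_0+t)$ and $E[S_0^2]\to0$, so $E[\zeta S'(t)]=E[\beta\zeta]+o(1)$. By (9), the following therefore hold up to errors whose mean absolute values vanish:
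$$\alpha+\beta=1+(w/t)\zeta,\qquad L=1+\zeta E[\beta\zeta].$$

Since $0\le\beta\le k$ and $E[\zeta^2]\le1$, we may assume that $w/t\to\omega$ and that $(\alpha,\beta,\zeta,L)$ converges in distribution. The means of $\beta$, $\zeta$ and $\beta\zeta$ converge by uniform integrability. For the rest of this step, the same letters denote the limit variables. With $c=E[\beta\zeta]$ and $v=E[\zeta^2]\le1$, they satisfy
$$\alpha\ge0,\quad\alpha+\beta=1+\omega\zeta,\quad L=1+c\zeta,\quad E[\zeta]=0,\quad E[\beta]=r.$$

Let $\bar\alpha=E[\alpha]=1-r$ and $\eta=E[\alpha\zeta]=\omega v-c$. Cauchy–Schwarz, together with $\beta^2\le k\beta$ and $\alpha^2\le\alpha(1+\omega\zeta)$, gives
$$c^2\le\operatorname{Var}\beta\le r(k-r),\qquad\eta^2\le v\operatorname{Var}\alpha\le v(\bar\alpha+\omega\eta-\bar\alpha^2).$$
Hence
$$\begin{aligned}
E[\beta L]&=r+c^2>0,\\
E[\alpha L]&=\bar\alpha+\omega v\eta-\eta^2\ge\bar\alpha^2>0,\\
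E[(k-\beta)L]&=k-r-c^2\ge(k-r)(1-r)>0.
\end{aligned}\tag{11}$$
In each line the first factor is nonnegative, so both factors are positive with positive probability.

**Step 4: a profitable deviation.** Return to the sequence. By convergence in distribution and $\epsilon\to0$, each line of (11) yields a set of normal agents of mass bounded away from zero. On that set, both factors exceed a fixed positive constant and $\alpha$ is bounded. In particular, these agents have $X=O(t)$ and $S_0=O(t)$.

If $\delta<0$, the first line yields a best reply $s$ with $s_0<1$, $s_1>0$ and $D(x_s)>0$. For small $\tau>0$, the strategy $s-\tau e$ is feasible and earns more by (8), a contradiction.

Now let $\delta>0$. Any strategy $A$ used in the second set has $0<A_0<1$ and $D(x_A)>0$. By (8) it must have $A_1=1$. The agents in this set thus have rates at least $p_1=(k+o(1))t$. Since $k\ge2$, this implies $t=O(d)=O(w)$.

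Fix such an $A$, and a strategy $B$ from the third set. Let $\tilde B=B+\tau e$, with $\tau$ chosen so that $\tilde B_1=1$. The coordinate $\tilde B_0=O(t)$ may be negative, which is harmless because $\tilde B$ serves only as an argument of the polynomial (3). Both $\tau$ and $D(x_B)/w^2$ are bounded away from zero, and $U(B)=U(A)$. So (8) gives
$$U(\tilde B)-U(A)\ge c_0t^2\tag{12}$$
for a constant $c_0>0$.

On the other hand, expand (3) around $A$. Passing from $A$ to $\tilde B$ changes $u_0$ by $O(t)$, leaves $u_1$ fixed, and changes each other $u_m$ by $o(t)$.

- The linear terms are nonpositive, since $A$ is a best reply, $G_0(A)=0$, and $\tilde B_m\in[0,1]$ for $m\ge1$.
- The quadratic term in $u_0$ alone is nonpositive, since $A_0$ is an interior maximizer.
- All remaining terms are $o(t^2)$.

Thus $U(\tilde B)-U(A)\le o(t^2)$, contradicting (12). ∎
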